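% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\NoRunningHeads
\def\rr{\Bbb R}
\def\zz{\Bbb Z}
\def\qq{\Bbb Q}
\def\ve{\varepsilon}
\def\Ext{\operatorname{Ext}}
\def\Bx{\operatorname{Box}}
\def\Sc{\operatorname{Sec}}

\topmatter
\title
Sharp exponents for distance sets of well-distributed sets
\endtitle
\abstract
Let $\Delta$ be the distance set of a well-distributed set in a normed space $X$. When the unit ball $BX$ is a polytope, of any dimension, we determine the least possible order of growth of $|\Delta\cap[0,N]|$. For a polygon it is either $N$ or $N^2$. For an arbitrary planar norm we prove that $|\Delta\cap[0,N]|\gg N^{2/(2-s)-\ve}$, where $s$ is the Hausdorff dimension of the set of extremal points of $BX$. In particular, every strictly convex norm has the optimal exponent $2$.
\endabstract
\endtopmatter
\document

\centerline{\S0. INTRODUCTION}
\bigskip

Erd\H os \cite{E46} conjectured that $n$ points in the Euclidean plane determine $\gg n/\sqrt{\log n}$ distances, and Guth and Katz \cite{GK15} proved that they determine $\gg n/\log n$. (As usual, $U\ll V$ means $|U|\le CV$, and $U\asymp V$ means $U\ll V\ll U$.) For other norms the answer depends on the shape of the unit ball, even for sets that are spread evenly through space.

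Let $X=(\rr^d,\|\cdot\|)$ be a normed space with unit ball $BX$, and let $\Ext(BX)$ be the set of extremal points of $BX$. A set $S\subset X$ is {\it well-distributed} if, for some $K$, it meets every ball of radius $K$. Put
$$D_S(N)=\bigl|\{\|p-q\|:\ p,q\in S\}\cap[0,N]\bigr|.$$
Always $D_S(N)\gg N$, while $D_{\zz^d}(N)\ll N^d$ for every norm.

Continuing work of Iosevich and {\L}aba \cite{I{\L}04}, Konyagin and {\L}aba \cite{K{\L}06} proved that a planar norm admits a well-distributed set with $D_S(N)\ll N$ exactly when $BX$ is a polygon whose sides have algebraic slopes in some coordinate system. For all other polygons they obtained
$$D_S(N)\gg N\log N/\log\log N.\tag0.1$$
Their proof rests on lower bounds for $|A+\lambda A|$ with $\lambda$ transcendental. The best such bound, due to Conlon and Lim \cite{CL23}, is $e^{c\sqrt{\log|A|}}|A|$, and it is optimal up to the value of $c$. This route therefore cannot gain a power of $N$ in (0.1). We show that a full factor of $N$ is nevertheless available, and we solve the problem in every dimension.

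Call a subspace of $\rr^d$ {\it algebraic} if it is spanned by vectors with real algebraic coordinates. If $BX$ is a polytope, let $k(X)$ be the least $k$ such that, in some linear coordinate system, each facet of $BX$ is parallel to an algebraic subspace of dimension $d-k$. The subspace may depend on the facet. Thus $1\le k(X)\le d$.

\proclaim{Theorem 1} Let $BX\subset\rr^d$ be a polytope and let $k=k(X)$.\newline
(i) Every well-distributed set $S$ satisfies $D_S(N)\gg N^k$ for $N\ge1$.\newline
(ii) Some well-distributed set $S$ satisfies $D_S(N)\ll N^k$ for $N\ge1$.
\endproclaim

\proclaim{Corollary 1} Let $BX$ be a polygon, and suppose that there is no coordinate system in which all its sides have algebraic (or infinite) slopes. Then $D_S(N)\gg N^2$ for every well-distributed $S$. This order is attained by $\zz^2$.
\endproclaim

The constant in (i) depends on $S$, and the proof gives no value for it.

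We turn to general planar norms. By \cite{K{\L}06, Theorem 1}, $\Ext(BX)$ has length zero if $\liminf D_S(N)N^{-3/2}=0$, and it has Hausdorff dimension at most $2\alpha$ if $D_S(N)\ll N^{1+\alpha}$ with $\alpha<1/2$. Exponents above $3/2$ are known for special norms. For smooth norms of positive curvature, Guth, Iosevich, Ou and Wang \cite{GIOW20} give $D_S(N)\gg N^{8/5-\ve}$. MacArthur and Sheffer \cite{MS26} treat arbitrary finite sets in strictly convex $o$-minimal or semi-algebraic norms, under a finiteness condition on intersections of bisectors. Their bounds correspond to $N^{5/3}$ and $N^{12/7-\ve}$, respectively. The exponent $2$ follows from \cite{GK15}, from \cite{GSW19}, or from the recent solution of Falconer's conjecture \cite{O26}, but those theorems concern the Euclidean norm. The next result needs no regularity.

\proclaim{Theorem 2} Let $X$ be two-dimensional, and let $s$ be the Hausdorff dimension of $\Ext(BX)$. For every well-distributed $S$ and every $\ve>0$,
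$$D_S(N)\gg N^{2/(2-s)-\ve}\qquad(N\ge1).$$
Hence, if $0<\alpha<1$ and $\liminf D_S(N)N^{-1-\alpha}<\infty$, then $s\le2\alpha/(1+\alpha)$.
\endproclaim

\proclaim{Corollary 2} If $\Ext(BX)$ has positive length, and in particular if $X$ is strictly convex, then $D_S(N)\gg N^{2-\ve}$ for every well-distributed $S$ and every $\ve>0$.
\endproclaim

The exponent $2$ is optimal, and the Euclidean lattice shows that $\ve$ cannot be omitted. Our last result describes the other end of the range.

\proclaim{Theorem 3} (i) Let $X$ be two-dimensional. If $D_S(N)\ll N^{1+\alpha}$ for a well-distributed $S$ and some $\alpha\in(0,1/7)$, then $\Ext(BX)$ has upper box dimension at most $2\alpha/(3-13\alpha)$.\newline
(ii) If $0<\alpha<1$ and $0<s<2\alpha/(3-\alpha)$, there is a planar norm for which $\Ext(BX)$ has Hausdorff dimension $s$ and $D_{\zz^2}(N)\ll N^{1+\alpha}$.
\endproclaim

Let $s(\alpha)$ be the supremum of the Hausdorff dimensions of $\Ext(BX)$ compatible with $D_S(N)\ll N^{1+\alpha}$. Theorems 2 and 3 give
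$$\frac{2\alpha}{3-\alpha}\le s(\alpha)\le\frac{2\alpha}{1+\alpha},\qquad s(\alpha)=\frac23\alpha+O(\alpha^2).$$
We have not determined $s(\alpha)$ exactly. It would be interesting to know whether the lower bound is the true value.

Several ideas come from earlier work. The address map of \S1 is taken from Lagarias \cite{La99}. Differentiating a rescaled address map is a device of Thurston from the theory of self-similar tilings; see Kenyon and Solomyak \cite{KS10}. Theorem 1(ii) uses the construction of \cite{K{\L}06, \S2}. The recursion in \S4 was suggested by Huang's Fourier-analytic bootstrapping for rational points near hypersurfaces \cite{H20}. In \S5 we use the two-centre argument of \cite{I{\L}04} and a count of triples in the spirit of Solymosi and Vu \cite{SV04}.

\bigskip
\centerline{\S1. LOCAL FINITENESS OF THE DIFFERENCE SET}
\bigskip

Write $D=D_S$, let $|\cdot|$ be the Euclidean norm, and put $U_R=\{x:|x|\le R\}$. In proving lower bounds we may assume that $D(N)$ is finite for all $N$. Then $S$ is separated. After choosing coordinates, we translate and dilate $S$ so that $0\in S$ and every Euclidean ball of radius $1/10$ meets $S$. Constants may depend on $X$ and $S$. A set is {\it locally finite} if its bounded subsets are finite.

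\proclaim{Lemma 1.1} Suppose that $S-S$ is locally finite. Then the group $\Gamma$ generated by $S$ admits an isomorphism $\phi:\Gamma\to\zz^\rho$ for some finite $\rho$, and $|\phi(p)-\phi(q)|\ll|p-q|$ for $p,q\in S$.
\endproclaim

\demo{Proof} Distinct $p,q\in S$ are joined by a chain of $O(|p-q|)$ points of $S$ whose steps belong to the finite set $(S-S)\cap U_1$. This set therefore generates the torsion-free group $\Gamma$, and the estimate follows by summing along the chain.
\enddemo

\proclaim{Lemma 1.2} Let $BX$ be a polytope, and let $\ell$ be the linear form equal to $1$ on one of its facets. Then $|\ell(S\cap U_R)|\le D(CR)$ for $R\ge1$. Moreover, $S-S$ is locally finite.
\endproclaim

\demo{Proof} Fix $e$ in the relative interior of the facet and a large constant $C_0$. Given $p\in S$, choose $z\in S$ within $1$ of $p-C_0Re$. For all $q\in S\cap(p+U_R)$, the vector $q-z$ lies in the cone over the facet. Hence $\ell(q)-\ell(z)=\|q-z\|\le CR$. Taking $p=0$ proves the first assertion.

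It also follows that $\ell(q-p)$ is a difference of two distances not exceeding $CR$. So $\ell$ takes finitely many values on $(S-S)\cap U_R$. The facet forms span the dual space, which proves the second assertion.
\enddemo

A linear form {\it supports} the norm at $x\ne0$ if it is at most $\|\cdot\|$ everywhere and equals $\|x\|$ at $x$. Call $e\in\partial BX$ {\it flat}, with form $\ell$, if the forms supporting at $x$ differ from $\ell$ by $o(|x-e|)$ as $x\to e$.

\proclaim{Lemma 1.3} Let $d=2$. If there are flat points $e_1,e_2,e_3$ whose forms $\ell_1,\ell_2,\ell_3$ are pairwise linearly independent, then $S-S$ is locally finite.
\endproclaim

\demo{Proof} Suppose that $(S-S)\cap U_R$ is infinite for all large $R$, and fix such an $R$. Choose $p_n\in S$ and distinct vectors $x_n\in(S-p_n)\cap U_R$. The sets $(S-p_n)\cap U_{2R}$ have bounded cardinality and only finitely many possible distance matrices. Along a subsequence we can label their points so that the distance matrices agree, the labelled points converge, and $0$ and $x_n$ have fixed labels. Comparing two late terms, we obtain a set $W=(S-p_n)\cap U_{2R}$ and a map $h:W\to U_1$ such that $h(0)=0$, $h(x_n)\ne0$, and $a\mapsto a+h(a)$ preserves distances.

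Let $a,b\in W$ satisfy $a-b=te_i+O(1)$ with $|t|\gg R$, and put $\delta=h(a)-h(b)$. If $\ell$ supports at $a-b$ and $\ell'$ supports at $a-b+\delta$, then $\ell(\delta)\le0\le\ell'(\delta)$. Both forms equal $(\operatorname{sgn}t)\ell_i+o(1/R)$ as $R\to\infty$. Consequently
$$|\ell_i(h(a)-h(b))|\le o(1/R)\,|h(a)-h(b)|.\tag1.1$$

Let $m(t)$ be the maximum of $|h|$ on $W\cap U_t$. The $e_i$ are pairwise non-parallel, so at most one of them is nearly perpendicular to any given nonzero vector. Thus, for a small $c>0$ and every $b\in U_{(1+c)R}$, at least two of the lines $b+\rr e_i$ pass within $(1-3c)R$ of the origin. Each of these two lines contains a point of $U_{(1-c)R}$ at distance at least $cR$ from $b$. Applying (1.1) with points $a\in W$ near these points gives
$$m((1+c)R)\ll m(R).\tag1.2$$

Next let $a,a'\in W\cap U_R$ with $|a-a'|\le1$. For each $i$, take $b\in W$ near $a+cRe_i/(2|e_i|)$, and apply (1.1) to $a,b$ and to $a',b$. By (1.2), we get $|h(a)-h(a')|\le o(1/R)\,m(R)$. Every point of $W\cap U_R$ is reached from $0$ in $O(R)$ such steps, so $m(R)\le o(1)\,m(R)$. For large $R$ this contradicts $h(x_n)\ne0$.
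\enddemo

\bigskip
\centerline{\S2. PROOF OF THEOREM 1}
\bigskip

Let $\ell_i$ be the facet forms, so that $\|x\|=\max_i\ell_i(x)$.

\demo{Proof of (i)} Suppose that $D(N_j)=o(N_j^k)$ along a sequence $N_j\to\infty$. Lemmas 1.1 and 1.2 provide $\Gamma$ and $\phi$. Let $P:\rr^\rho\to\rr^d$ be the linear map for which $P\phi$ is the identity on $\Gamma$. Each group $\ell_i(\Gamma)$ is free of finite rank. Choosing a basis for it, we write
$$\ell_iP=b_i\Pi_i,$$
where $\Pi_i$ is an integer matrix and the entries of the row vector $b_i$ are linearly independent over $\qq$. Put $R_j=N_j/(2C)$, with $C$ as in Lemma 1.2. Then
$$|\Pi_i\phi(S\cap U_{2R_j})|=|\ell_i(S\cap U_{2R_j})|=o(R_j^k).\tag2.1$$

Extend $\phi|_S$, one coordinate at a time, to a Lipschitz map $F:\rr^d\to\rr^\rho$. Then $PF(x)=x+O(1)$. Along a subsequence, the maps $F_j(x)=F(R_jx)/R_j$ converge uniformly on $U_1$ to a Lipschitz map $g$ with $Pg(x)=x$. By Rademacher's theorem, $g$ has a derivative $\Lambda$ at some interior point $x_0$ of $U_1$. We have $P\Lambda=\operatorname{Id}$, and we claim that
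$$\operatorname{rank}\Pi_i\Lambda\le k-1\quad\text{for all }i.\tag2.2$$

If this fails for some $i$, there are linear maps $V,V'$ such that $V'\Pi_i\Lambda V$ is the identity on $\rr^k$. Put
$$h_j(t)=V'\Pi_i\bigl(F_j(x_0+Vt)-g(x_0)\bigr).$$
For a sufficiently small fixed $\eta>0$ and all large $j$, we have $|h_j(t)-t|\le\eta/2$ whenever $|t|\le\eta$. Let $|v|\le\eta/2$. Brouwer's theorem, applied to $t\mapsto v+t-h_j(t)$, shows that $v=h_j(t)$ for some $|t|\le\eta$. On the other hand, by (2.1), all these values of $h_j$ are covered by $o(R_j^k)$ balls of radius $O(1/R_j)$. Comparing $k$-dimensional volumes gives a contradiction, and (2.2) follows.

The conditions (2.2) are polynomial equations in $\Lambda$ with integer coefficients. Take a box with rational vertices around $\Lambda$, so small that $P\Lambda'$ is invertible for every $\Lambda'$ in the box. The real algebraic numbers form a real closed field. By Tarski's transfer principle, the box therefore contains a solution $\Lambda'$ of (2.2) with algebraic entries.

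Put $G=P\Lambda'$. The form $\ell_iG=b_i\Pi_i\Lambda'$ vanishes on $\ker\Pi_i\Lambda'$, which is an algebraic subspace of dimension at least $d-k+1$. In the coordinates $y=G^{-1}x$, every facet is parallel to such a subspace. This contradicts the definition of $k(X)$.
\enddemo

\demo{Proof of (ii)} In suitable coordinates,
$$\ell_i=\sum_{a=1}^kc_{ia}m_{ia},\tag2.3$$
where $c_{ia}\in\rr$ and the linear forms $m_{ia}$ have coefficients in the ring of integers $\Cal O$ of a number field contained in $\rr$. Let $T(C)$ consist of the elements of $\Cal O$ whose images under all other embeddings of the field have modulus at most $C$. The Minkowski embedding makes $\Cal O$ a lattice. Hence $|T(C)\cap[-N,N]|\ll_CN$, and $T(C)$ is well-distributed in $\rr$ when $C$ is large.

Take $S=T(C)^d$. Each $m_{ia}$ maps $S-S$ into some $T(C')$. By (2.3), each $\ell_i$ takes $O(N^k)$ values on the vectors of $S-S$ with norm at most $N$.
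\enddemo

{\bf Remark.} Suppose that $BX$ has $m$ pairs of opposite facets, and that the $md$ coefficients of their forms are algebraically independent. The change of coordinates leading to (2.3) can be scaled to have one entry equal to $1$. Counting parameters gives $md\le d^2-1+mk$. Thus $k(X)=d$ as soon as $m\ge d^2$.

\bigskip
\centerline{\S3. COINCIDENCES BETWEEN DISTANCES}
\bigskip

This section prepares the proof of Theorem 2. The case of dimension zero is trivial. Since $\ve$ is arbitrary, it suffices to prove the stated bound for each $s>0$ smaller than the dimension of $\Ext(BX)$. Fix such an $s$. We begin with two elementary facts.

\proclaim{Lemma 3.1} Let $\nu:\zz^t\to\rr$ be a homomorphism and let $H\ge2$. The nonzero numbers $|\nu(v)|$ with $|v|\le H$ meet $O_t(\log H)$ of the intervals $[2^j,2^{j+1})$.
\endproclaim

\demo{Proof} Suppose that $v_1,\dots,v_n$ have length at most $H$ and $|\nu(v_{i+1})|>2|\nu(v_i)|>0$. Their $2^n$ subset sums are distinct lattice points of length at most $nH$. Hence $2^n\ll_t(nH)^t$, and $n\ll_t\log H$.
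\enddemo

\proclaim{Lemma 3.2} Let $\Cal A,\Cal B$ be finite families of compact intervals, possibly degenerate. Suppose that each point lies in $O(1)$ members of $\Cal A$, and that the members of $\Cal B$ have disjoint interiors. Then there are $O(|\Cal A|+|\Cal B|)$ intersecting pairs in $\Cal A\times\Cal B$.
\endproclaim

\demo{Proof} If $I\in\Cal A$ meets $J\in\Cal B$, then $\min J\in I$ or $\min I\in(\min J,\max J]$. The first alternative occurs $O(1)$ times for each $J$, and the second at most once for each $I$.
\enddemo

{\bf Coordinates.} In any linear coordinates, put
$$f(\theta)=\|(1,\theta)\|,\qquad e(\theta)=(1,\theta)/f(\theta).$$
The function $f$ is convex. Let $f'$ be its right derivative and let $\kappa$ be the measure $df'$. Then $e(\theta)$ is extremal exactly when $\theta\in\operatorname{supp}\kappa$. Define the linear forms
$$u_\theta(x)=x_2-\theta x_1,\qquad\ell_\theta(x)=f(\theta)x_1+f'(\theta)u_\theta(x).$$
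The form $\ell_\theta$ supports at $e(\theta)$, and
$$\ell_b(x)-\ell_a(x)=\int_{(a,b]}u_t(x)\,d\kappa(t)\qquad(a<b).\tag3.1$$
In particular, if $x=x_1(1,\theta)$ with $x_1>0$, and $a$ is not an atom of $\kappa$, then
$$\|x\|-\ell_a(x)=x_1\int_{\text{between }a\text{ and }\theta}|\theta-t|\,d\kappa(t).\tag3.2$$

Cover $\partial BX$ by finitely many arcs $e([0,1])$, each in its own coordinate system. Since $\kappa$ has countably many atoms, we can arrange that no dyadic rational is an atom. We select one arc and a nonzero measure $\mu$ on $[0,1]$, as follows.

{\it Case A: on some arc, $f''>0$ on a set of positive measure.} There are $c>0$ and a set of positive measure such that $\kappa(I)\ge c|I|$ for all dyadic intervals $I$ meeting that set. Let $\mu$ be Lebesgue measure restricted to it.

{\it Case B: $f''=0$ almost everywhere on every arc.} Then almost every point of $\partial BX$ is flat. Since $BX$ is not a polygon, infinitely many forms occur at flat points. By Lemma 1.3, $S-S$ is locally finite, so Lemma 1.1 applies. Choose an arc on which $\operatorname{supp}\kappa$ has dimension greater than $s$, and let $\mu$ be an $s$-dimensional Frostman measure on $\operatorname{supp}\kappa\cap[0,1]$.

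In both cases, $\mu(I)\ll|I|^s$, and $\mu(I)>0$ implies $\kappa(I)>0$, for dyadic intervals $I$.

{\bf Scales.} Fix an integer $m\ge2$, on which constants may depend, and let $N$ be a large power of $2$. Let $Q$ be the largest power of $2$ for which
$$r:=Q^{m^2}\le N^{s/(2-s)}.$$
Thus $r\le N$. The numbers $1,Q,Q^2,\dots,r$ are called {\it levels}. An {\it $R$-interval} is a closed dyadic subinterval of $[0,1]$ of length $1/R$. For such an interval $I$, write $\ell_I=\ell_{\min I}$ and $u_I=u_{\min I}$. If $\kappa(I)>0$, the {\it size} of $I$ is the number $\tau=2^j$, $j\in\zz$, with $\tau\le\kappa(I)<2\tau$.

Put $A=S\cap U_{4N}$. A size $\tau$ is {\it special} if $\tau\ge N^{-100}$. In Case B, it is also called special if some four vectors of $(A-A)^2\subset\rr^4$ have a determinant whose modulus lies in $[N^{-100}\tau,N^{100}\tau]$.

There are $O(\log^2N)$ special sizes. Indeed, sizes are bounded above. In Case B, the determinant defines a homomorphism on the fourth tensor power of $\Gamma^2$. By Lemma 1.1, the relevant tensors have coordinates $O(N^4)$, so Lemma 3.1 applies.

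Consider the $N$-intervals with $\mu(I)\ge N^{-2}$. They carry all but $1/N$ of the mass of $\mu$. Sort them according to the dyadic order of $\mu(I)$ and the sizes of the intervals containing them at each level, treating all non-special sizes as one value. The number of classes is at most a fixed power of $\log N$. Keep a class of greatest mass, call its members {\it leaves}, and let $M$ be their number. The leaves have comparable masses. Hence, for large $N$,
$$\text{each $R$-interval with $R\le N$ contains at most $QMR^{-s}$ leaves.}\tag3.3$$
In particular, $N^s\le QM$.

Let $\Cal D_R$ be the family of $R$-intervals containing a leaf. At each level $R$, either all members of $\Cal D_R$ have the same size, or all have non-special sizes. The latter possibility occurs only in Case B.

A {\it coincidence over} $(I,J)$ is a vector $(x,y)\in(A-A)^2$ such that
$$\|x\|=\|y\|,\qquad x_1,y_1\in[N,2N],\qquad x_2/x_1\in I,\qquad y_2/y_1\in J.$$
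The pair $(I,J)$ is {\it active} if there is a coincidence over it. The next lemma says that a non-special size forces the coincidences to lie close to a hyperplane, so that few pairs are active.

\proclaim{Lemma 3.3} Let $R$ be a level and $\Cal I,\Cal J\subset\Cal D_R$. Suppose that all members of $\Cal I$ have the same non-special size $\tau$. Suppose also that the convex hulls $U,V$ of $\bigcup\Cal I,\bigcup\Cal J$ satisfy $\kappa(U),\kappa(V)\ll N\tau$. Then $\Cal I\times\Cal J$ contains $O(|\Cal I|+|\Cal J|)$ active pairs.
\endproclaim

\demo{Proof} Let $a=\min U$ and $b=\min V$. For $\theta\in U$ and $\theta'\in V$, put
$$\xi=\Bigl(u_a(e(\theta)),\frac{1-\ell_a(e(\theta))}\tau\Bigr),\qquad
\eta=\Bigl(u_b(e(\theta')),\frac{1-\ell_b(e(\theta'))}\tau\Bigr).$$
The first coordinates are $O(1)$, and the second coordinates are $O(N)$ by (3.2). The linear map
$$(x,y)\mapsto\bigl(\ell_a(x),\ u_a(x),\ u_b(y),\ (\ell_b(y)-\ell_a(x))/\tau\bigr)$$
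has determinant of modulus $\asymp1/\tau$. It sends a coincidence $t(e(\theta),e(\theta'))$, where $t\asymp N$, to $tw$, where
$$w=(1-\tau\xi_2,\ \xi_1,\ \eta_1,\ \xi_2-\eta_2).$$
Any four coincidences over pairs in $\Cal I\times\Cal J$ therefore have determinant $O(N^5\tau)$. Since $\tau$ is not special, this determinant has modulus less than $N^{-100}\tau$. So any four of the corresponding vectors $w$ have determinant $O(N^{-104})$.

Choose four of these vectors successively, each as far as possible from the span of its predecessors. The four distances are nonincreasing, and their product is $O(N^{-104})$. Hence there is a unit vector $c\in\rr^4$ with $c\cdot w\ll N^{-26}$ for all the vectors $w$. As $\tau<N^{-100}$, every coincidence under consideration satisfies
$$|G(\theta)-H(\theta')|\le N^{-20},\qquad
G=c_1+c_2\xi_1+c_4\xi_2,\quad H=c_4\eta_2-c_3\eta_1.\tag3.4$$

Suppose first that $|c_2|+|c_4|\le N^{-2}$. Then $c_1+c_3\eta_1\ll1/N$, which forces $|c_3|\gg1$. Almost everywhere on $V$, the derivative of $\eta_1=(\theta'-b)/f(\theta')$ equals $(f(b)+O(\kappa(V)))/f(\theta')^2\asymp1$. Thus $\theta'$ is confined to an interval of length $O(1/N)$. Only $O(1)$ members of $\Cal J$ occur in active pairs, and the conclusion follows.

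Now suppose that $|c_2|+|c_4|>N^{-2}$. Both $G$ and $H$ are affine functions of a point on a convex arc, so each has at most three intervals of monotonicity. Discard the $O(1)$ members of $\Cal I,\Cal J$ containing the points of division, and treat each pair of monotone pieces separately.

Let $I=[\beta,\gamma]\in\Cal I$, and suppose that $3I:=[\beta-1/R,\gamma+1/R]\subset U$. The slopes of the chords of $f$ over $[\beta-1/R,\beta]$ and $[\beta,\gamma+1/R]$ differ by at least $\kappa(I)/2$. The points $e(\theta)$ at these three parameters therefore span a triangle of area $\gg\tau R^{-2}$. The corresponding points $\xi$ span a triangle of area $\gg N^{-2}$ and diameter $O(N)$, hence of width $\gg N^{-3}$. Consequently $G$ varies by $\gg N^{-5}$ on $3I$.

If $I_1,\dots,I_5\in\Cal I$ lie in this order in a monotone piece, then $3I_3\subset[\max I_1,\min I_5]$. So no point belongs to five of the intervals $G(I)+[-N^{-20},N^{-20}]$. The intervals $H(J)$ have disjoint interiors. Now (3.4) and Lemma 3.2 finish the proof.
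\enddemo

\proclaim{Lemma 3.4} Let $R$ be a level, and let $\Cal I,\Cal J\subset\Cal D_R$ have at most $b$ members each. Let $x,y\in\rr^2$ satisfy $|x_1|,|y_1|\ge h\ge1$. The number of active pairs $(I,J)\in\Cal I\times\Cal J$ with
$$|\ell_I(x)-\ell_J(y)|\le\kappa(I)+\kappa(J)\tag3.5$$
is $O((b+R/h)\log^2N)$.
\endproclaim

\demo{Proof} Discard the $O(1)$ members of $\Cal I$ within $1/R$ of $x_2/x_1$ and the $O(1)$ members of $\Cal J$ within $1/R$ of $y_2/y_1$. This loses $O(b)$ pairs. By splitting the families, we may assume that each lies on one side of the corresponding point. On the convex hull of $\bigcup\Cal I$, the function $u_\theta(x)$ then has constant sign and modulus at least $1/N$. By (3.1), the convex hull $U$ of any two intervals $I,I'\in\Cal I$ satisfies
$$\kappa(U)\le N|\ell_I(x)-\ell_{I'}(x)|+\max(\kappa(I),\kappa(I')).\tag3.6$$
The same holds for $\Cal J$ and $y$.

Suppose first that all sizes equal $\tau$. Number the members $I_i$ of $\Cal I$ in order of increasing distance from $x_2/x_1$. By (3.1), the sequence $X_i=\ell_{I_i}(x)$ is monotone, and $|X_{i+1}-X_i|\ge ih\tau/R$. Define $Y_j$ similarly. For fixed $j$, at most $1+8R/(jh)$ indices $i\ge j$ satisfy $|X_i-Y_j|\le4\tau$. Summing over $j$, and treating $j\ge i$ symmetrically, gives $O(b+(R/h)\log N)$ pairs.

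Suppose now that all sizes are non-special, so that we are in Case B. By symmetry, it is enough to count pairs with $\kappa(J)\le\kappa(I)$. Call $I$ and $J$ {\it partners} if they form such a pair, are active, and satisfy (3.5). We claim that
$$\text{the partners of a fixed $J$ have $O(\log^2N)$ different sizes.}\tag3.7$$

Let $I_0$ be a partner of $J$ with least $\kappa(I_0)$. Consider partners $I_1,\dots,I_t$, all on the same side of $I_0$, with $\kappa(I_{i+1})\ge N^5\kappa(I_i)$ for $0\le i<t$. To prove (3.7), it suffices to show that $t\ll\log N$.

By (3.5) and (3.6), the convex hull of $I_0\cup I_i$ has $\kappa$-measure $O(N\kappa(I_i))$, so it cannot contain $I_{i+1}$. Thus the $I_i$ move away from $I_0$ in order. Choose a coincidence $(x^i,y^i)$ over $(I_i,J)$, and put
$$\nu_i=\ell_J(y^i)-\ell_{I_0}(x^i)
=\bigl(\|x^i\|-\ell_{I_0}(x^i)\bigr)-\bigl(\|y^i\|-\ell_J(y^i)\bigr).$$
By (3.2), the second bracket is $O(N\kappa(I_0))$ and the first is $O(N^2\kappa(I_i))$. For $i\ge3$, the first bracket is also at least $\kappa(I_{i-2})$, because $I_{i-1}$ separates $I_{i-2}$ from $I_i$. Hence
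$$\kappa(I_{i-2})\ll\nu_i\ll N^2\kappa(I_i).$$
The positive numbers $\nu_3,\nu_6,\dots$ therefore lie in distinct dyadic intervals. They are values of a single homomorphism on $\Gamma^2$ at elements with coordinates $O(N)$. Lemma 3.1 gives $t\ll\log N$, proving (3.7).

For a size $\tau$ and an integer $v$, let $\Cal I_{\tau,v}$ consist of the $I\in\Cal I$ of size $\tau$ with $\ell_I(x)\in[v\tau,(v+1)\tau)$. Let $\Cal J_{\tau,v}$ be the set of their partners. For $J\in\Cal J_{\tau,v}$ we have $\kappa(J)<2\tau$ and $\ell_J(y)=v\tau+O(\tau)$. By (3.6), Lemma 3.3 applies to these two families. Each $I$ belongs to one $\Cal I_{\tau,v}$. By (3.7), each $J$ belongs to $O(\log^2N)$ of the $\Cal J_{\tau,v}$. Summing the bounds from Lemma 3.3 gives $O(b\log^2N)$.
\enddemo

\bigskip
\centerline{\S4. PROOF OF THEOREM 2}
\bigskip

We keep the notation of \S3. Put $Z=A\times A\subset\rr^4$, and for $\Omega\subset\rr^4$ define
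$$\omega(\Omega)=N^{-4}|\{(P,P')\in Z^2:\ P'-P\in\Omega\}|.$$
Since $S$ is separated, $\omega(\Omega)\ll1$ when $\Omega$ lies in a ball of bounded radius. Let $\Bx(I,J;T)$ be the parallelepiped in $\rr^4$ given by
$$|x_1|\le T,\quad|u_I(x)|\le1,\quad|u_J(y)|\le1,\quad
|\ell_I(x)-\ell_J(y)|\le\kappa(I)+\kappa(J).$$
We use it only when $\kappa(I),\kappa(J)>0$.

\proclaim{Lemma 4.1} Fix $C\ge1$.\newline
(i) If $0<T'\le T$, then $\omega(C\Bx(I,J;T))\ll(T/T')\,\omega(\Bx(I,J;T'))$.\newline
(ii) There is $C_0\ge1$ with the following property. If $(x,y)\in C\Bx(I,J;T)$, then either $|x_1|\le C_0$ and $|x|+|y|\ll1$, or $|x_1|>C_0$ and $|y_1|\asymp|x_1|$, $|y_1|\ge1$.\newline
(iii) If $I',J'$ are $R'$-intervals containing $I,J$, and $(x,y)\in C\Bx(I,J;T)$ has $|x_1|\le R'$, then $(x,y)\in C'\Bx(I',J';R')$, where $C'\ll1$.
\endproclaim

\demo{Proof} (i) Tile $\rr^4$ by half-open translates of $\frac12\Bx(I,J;T')$. Let $n_v$ count the points of $Z$ in the tile $v$. Two points in the same tile differ by an element of $\Bx(I,J;T')$. A pair counted on the left lies in tiles $v,v'$, with $O(T/T')$ possibilities for either tile once the other is given. Now use $2n_vn_{v'}\le n_v^2+n_{v'}^2$.

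(ii) The defining inequalities give $f(\min I)x_1-f(\min J)y_1=O(1)$, and $f\asymp1$ on $[0,1]$.

(iii) By (ii), $|y_1|\ll R'$. Hence $u_\theta(x)\ll1$ on $I'$ and $u_\theta(y)\ll1$ on $J'$. Apply (3.1).
\enddemo

For a level $R$, put
$$E(R)=\sum_{(I,J)\in\Cal D_R^2\ \text{active}}\omega(\Bx(I,J;R)).$$

\proclaim{Lemma 4.2} For every level $R$ we have $E(R)\ll Q^{3m}R^2$.
\endproclaim

\demo{Proof} The sum has at most $R^2$ terms. If $R<Q^m$, Lemma 4.1(i) with $T'=1$ gives $E(R)\ll Q^mR^2$.

Let $R\ge Q^m$. By Lemma 4.1(i), we may replace each box by $\Bx(I,J;R/Q^m)$ at the cost of a factor $O(Q^m)$. Points with $|x_1|\le C_0$ contribute $O(R^2)$ to the resulting sum.

For any other point $z=(x,y)$, let $R'\le R/Q^m$ be the level with $R'/Q<|x_1|\le R'$. Suppose that $z$ lies in the shortened box of an active pair $(I,J)$. The pair $(I',J')\in\Cal D_{R'}^2$ containing $(I,J)$ is active, and $z\in C'\Bx(I',J';R')$. For fixed $z,I',J'$, apply Lemma 3.4 with $b=R/R'$ and $h=\min(|x_1|,|y_1|)\gg R'/Q$. It leaves $O((QR/R')\log^2N)$ possibilities for $(I,J)$. Using Lemma 4.1(i) to remove $C'$, we obtain
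$$E(R)\ll Q^mR^2+Q^{m+1}\log^2N\sum_{R'\le R/Q^m}\frac R{R'}E(R').$$
Divide by $R^2$ and sum the geometric series:
$$\frac{E(R)}{R^2}\ll Q^m+Q\log^2N\max_{R'\le R/Q^m}\frac{E(R')}{(R')^2}.$$
Since $R\le Q^{m^2}$, at most $m$ iterations bring us below $Q^m$. Thus $E(R)/R^2\ll Q^m(Q\log^2N)^m\ll Q^{3m}$.
\enddemo

\demo{Proof of Theorem 2} For leaves $I,J$, let $\Cal N(I,J)$ count the pairs $(P,P')\in Z^2$ for which $P'-P$ is a coincidence over $(I,J)$.

The sector $\{x:N\le x_1\le2N,\ x_2/x_1\in I\}$ contains $\gg N$ disjoint discs of radius $1/10$. So for each leaf $I$ there are $\gg N^3$ pairs $(p,q)\in A^2$ with $q-p$ in this sector. The Cauchy--Schwarz inequality gives
$$(N^3M)^2\ll D(CN)\sum_{I,J}\Cal N(I,J).\tag4.1$$

Write $I(x)$ for the convex hull of $\{\ell_\theta(x):\theta\in I\}$. Let $\Sc(I,J)$ be the set of $(x,y)$ such that
$$|x_1|\le r,\qquad|u_I(x)|\le2,\qquad|u_J(y)|\le2,\qquad I(x)\cap J(y)\ne\emptyset.$$
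By (3.1), $\Sc(I,J)\subset C\Bx(I,J;r)$. If $x',x''$ lie in the sector over $I$ and have slopes $\theta',\theta''$, then
$$\ell_{\theta'}(x''-x')\le\|x''\|-\|x'\|\le\ell_{\theta''}(x''-x').$$
Consequently, the difference of two coincidences over $(I,J)$ belongs to $\Sc(I,J)$ whenever their first coordinates differ by at most $r$.

Fix $I,J$, and put $\sigma(P)=|Z\cap(P+\Sc(I,J))|\ge1$. For fixed $P$, split the points $P'$ paired with it in $\Cal N(I,J)$ into $O(N/r)$ classes, according to their first coordinates. We can do this so that any two points of a class differ by an element of $\Sc(I,J)$. Then $\sigma(P')$ is at least the cardinality of the class of $P'$, and so $\sum_{P'}1/\sigma(P')\ll N/r$. The same holds with the roles of $P,P'$ exchanged. Summing over the pairs counted by $\Cal N(I,J)$, we get
$$\Cal N(I,J)\le\frac12\sum_{(P,P')}\Bigl(\frac{\sigma(P)}{\sigma(P')}+\frac{\sigma(P')}{\sigma(P)}\Bigr)
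\ll\frac{N^5}r\,\omega(\Sc(I,J)).\tag4.2$$

It remains to sum $\omega(\Sc(I,J))$ over active pairs of leaves. Points with $|x_1|\le C_0$ contribute $O(M^2)$. For any other point $z=(x,y)$, take the level $R'$ with $R'/Q<|x_1|\le R'$. As before, $z\in\Sc(I,J)$ implies $z\in C'\Bx(I',J';R')$, where $(I',J')\in\Cal D_{R'}^2$ is the active pair containing $(I,J)$.

Fix $z,I',J'$. At most two leaves contain $x_2/x_1$. For the other leaves on either side of this point, (3.1) shows that the intervals $I(x)$ are nondegenerate and have disjoint interiors. The same is true of the intervals $J(y)$. By Lemma 3.2 and (3.3), $z$ belongs to $\Sc(I,J)$ for $O(QM(R')^{-s})$ pairs of leaves $I\subset I'$, $J\subset J'$. Lemma 4.2 now gives
$$\align
\sum_{(I,J)\ \text{active}}\omega(\Sc(I,J))
&\ll M^2+QM\sum_{R'\le r}(R')^{-s}E(R')\\
&\ll M^2+Q^{3m+1}Mr^{2-s}\ll Q^{3m+2}M^2.
\endalign$$
In the last step we used $r^{2-s}\le N^s\le QM$.

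Together with (4.1) and (4.2), this yields $D(CN)\gg NrQ^{-3m-2}$. Since $r\gg N^{s/(2-s)}$ and $Q\le N^{1/m^2}$, we conclude that
$$D(CN)\gg N^{2/(2-s)-5/m}$$
for all large powers $N$ of $2$. The function $D$ is nondecreasing and $m$ is arbitrary, so the theorem follows.
\enddemo

\bigskip
\centerline{\S5. PROOF OF THEOREM 3}
\bigskip

\demo{Proof of (i)} By Theorem 2, $\Ext(BX)$ has length zero. A {\it side} is a maximal segment of $\partial BX$. Let $n(\lambda)$ count the sides of length at least $\lambda$.

Suppose that $n(\lambda)\ll\lambda^{-\beta}$ with $0<\beta<1$. Removing the sides of length at least $\delta$ from $\partial BX$ leaves $O(\delta^{-\beta})$ arcs of total length $O(\delta^{1-\beta})$. Thus
$$\Ext(BX)\text{ is covered by }O(\delta^{-\beta})\text{ sets of diameter }\delta.\tag5.1$$
It therefore suffices to estimate $n(\lambda)$.

Fix a small $\lambda$ and put $M=n(\lambda)$. On each of these $M$ sides $\sigma$, choose a point $e_\sigma$ at distance $\lambda/2$ from an endpoint. Let $\ell_\sigma$ be the form equal to $1$ on $\sigma$. The $\ell_\sigma$ are distinct extremal points of the dual unit ball, so no three of them are collinear.

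We first recover the exponent $\beta=2\alpha$ of \cite{K{\L}06}. Fix $p\in S\setminus\{0\}$, and let $N=C/\lambda$ with $C$ large. For some $t\in[N,2N]$, only $O(N^\alpha)$ distances lie within $\|p\|+O(1)$ of $t$. For each $\sigma$, choose $q\in S$ within $1$ of $te_\sigma$. Both $q$ and $q-p$ lie in the cone over $\sigma$, so $\ell_\sigma(p)=\|q\|-\|q-p\|$. This takes $O(N^{2\alpha})$ values, each for at most two sides. Hence $M\ll\lambda^{-2\alpha}$, and (5.1) holds with $\beta=2\alpha$.

To improve this, we may assume that $M$ is large. Put
$$w=c\sqrt M,\qquad N=Cw/\lambda,\qquad\delta=c'M^{-3},$$
where $c,c'$ are small and $C$ is large. The constant $c'$ will be chosen last. Since $6\alpha<1$, we have $\lambda\le\delta$ for small $\lambda$. By (5.1), our sides fall into $O(\delta^{-2\alpha})$ clusters, in each of which the points $e_\sigma$ are within $O(\delta)$ of one another.

Let $T_\sigma$ be the $w$-neighbourhood of the segment $[N,2N]e_\sigma$. It lies in the cone over $\sigma$. A point of $T_\sigma$ with norm $t$ is within $C_1w$ of $te_\sigma$, where $C_1$ depends only on $X$. Call $\sigma$ {\it good} for $q\in S$ if no other point of $S$ within $2C_1w$ of $q$ has the same value of $\ell_\sigma$. Each of the $O(w^2)$ nearby points excludes at most two sides. For small $c$, at least $M/2$ sides are therefore good for $q$.

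Consider all triples $(p,q,\sigma)$ such that $p\in S$, $q\in S\cap U_N$, $\sigma$ is good for $q$, and $q-p\in T_\sigma$. Their number is $\gg N^3Mw$. Label each triple by $p$, the distance $t=\|q-p\|$, and the cluster of $\sigma$. There are $O(N^{3+\alpha}\delta^{-2\alpha})$ labels. By goodness, distinct triples with the same label have distinct sides.

Suppose that there are at least six times as many triples as labels. Then we can form $\gg N^3Mw$ disjoint groups $\{(p,q_i,\sigma_i)\}_{i=1}^3$, each with a common label. The three forms $\ell_{\sigma_i}$ are not collinear, so the equations $\ell_{\sigma_i}(q_i-p)=t$ determine $p$ and $t$. A group is thus determined by its points $q_i$ and its sides $\sigma_i$.

There are $O(N^2M^3)$ choices for $q_1$ and the sides. The vector $(q_2-q_1,q_3-q_1)\in\rr^4$ is within $O(w)$ of
$$t(e_{\sigma_2}-e_{\sigma_1},\,e_{\sigma_3}-e_{\sigma_1}),$$
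which ranges over a segment of length $O(N\delta)$. Since $N\delta\ge w$, this leaves $O(w^3N\delta)$ choices for $q_2,q_3$. We obtain $N^3Mw\ll N^3M^3w^3\delta$, and hence $1\ll c'$. This is false for small $c'$.

It follows that $N^3Mw\ll N^{3+\alpha}\delta^{-2\alpha}$, that is,
$$M^{3/2}\ll(M^{1/2}/\lambda)^\alpha M^{6\alpha}.$$
Thus $n(\lambda)\ll\lambda^{-2\alpha/(3-13\alpha)}$, and (5.1) completes the proof.
\enddemo

\demo{Proof of (ii)} We need the following estimate on least denominators (compare \cite{KM77}). For any family of disjoint intervals of length $l$ in $[0,1]$, the least denominators of fractions in these intervals have sum $O(l^{-3/2})$.

Indeed, suppose that one of the intervals contains no fraction with denominator at most $Y\ge1$. By Dirichlet's theorem, its centre is within $1/(qY)$ of a fraction $a/q$ with $q\le Y$. This fraction lies outside the interval. So $q\le2/(lY)$, and the whole interval is within $2/(qY)$ of $a/q$. The union of all such intervals has measure $O(1/(lY^2))$, so there are $O((lY)^{-2})$ of them. Summing $\min(l^{-1},(lY)^{-2})$ over $Y$ proves the estimate.

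Let $\Cal C\subset[0,1]$ be the symmetric Cantor set with ratio $2^{-1/s}$. It has dimension $s$ and has $2^{j-1}$ gaps of generation $j$. Fix a small $\eta>0$. We assign rational values $g$ to the gaps inductively.

The values assigned before generation $j$ cut $[0,1]$ into $2^{j-1}$ intervals, each of length at least $((1-\eta)/2)^{j-1}$. In each of them take the concentric subinterval of length $\eta((1-\eta)/2)^{j-1}$, and choose there a fraction of least denominator. Assign these fractions, in increasing order, to the gaps of generation $j$. Given $\ve>0$, we can take $\eta$ so small that the denominators used up to generation $j$ have sum $O(2^{(3/2+\ve)j})$.

The mesh of these partitions tends to zero. Hence $g$ extends to a continuous nondecreasing function on $[0,1]$ with $g(0)=0$, $g(1)=1$, and $\operatorname{supp}dg=\Cal C$. Put
$$f(\theta)=\exp\int_0^\theta\frac{g(t)}{1+tg(t)}\,dt.$$
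Differentiation gives $df'=f(1+\theta g)^{-2}\,dg$, so $f$ is convex. The arc $(1,\theta)/f(\theta)$ has normal $(1,g(\theta))$, which turns from $(1,0)$ to $(1,1)$. The images of this arc under the symmetries of the square therefore bound a symmetric convex body. We take this body as $BX$. Its set of extremal points has dimension $s$.

By symmetry, it suffices to count the norms of lattice points with $0\le x_2\le x_1\ll N$. Over a gap on which $g=a/q$, the norm is a constant multiple of $qx_1+ax_2$, so it takes $O(qN)$ values. After the gaps of the first $j$ generations are removed, there remain $2^j$ intervals of length $2^{-j/s}$. The sector over each contains $O(N^22^{-j/s}+N)$ of our lattice points. Hence
$$D_{\zz^2}(N)\ll N2^{(3/2+\ve)j}+N^22^{j-j/s}.$$
Choosing $2^j\asymp N^{2s/(2+s)}$ gives $D_{\zz^2}(N)\ll N^{1+3s/(2+s)+\ve}$. Since $3s/(2+s)<\alpha$, a sufficiently small $\ve$ yields the required bound.
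\enddemo

\bigskip
\centerline{REFERENCES}
\bigskip

[CL23] D.~Conlon and J.~Lim, Sums of transcendental dilates, Bull. London Math. Soc. {\bf 55} (2023), 2400--2406.

[E46] P.~Erd\H os, On sets of distances of $n$ points, Amer. Math. Monthly {\bf 53} (1946), 248--250.

[GIOW20] L.~Guth, A.~Iosevich, Y.~Ou and H.~Wang, On Falconer's distance set problem in the plane, Invent. Math. {\bf 219} (2020), 779--830.

[GK15] L.~Guth and N.~H.~Katz, On the Erd\H os distinct distances problem in the plane, Ann. of Math. {\bf 181} (2015), 155--190.

[GSW19] L.~Guth, N.~Solomon and H.~Wang, Incidence estimates for well spaced tubes, Geom. Funct. Anal. {\bf 29} (2019), 1844--1863.

[H20] J.-J.~Huang, The density of rational points near hypersurfaces, Duke Math. J. {\bf 169} (2020), 2045--2077.

[I{\L}04] A.~Iosevich and I.~{\L}aba, Distance sets of well-distributed planar point sets, Discrete Comput. Geom. {\bf 31} (2004), 243--250.

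[K{\L}06] S.~Konyagin and I.~{\L}aba, Distance sets of well-distributed planar sets for polygonal norms, Israel J. Math. {\bf 152} (2006), 157--179; arXiv:math/0405017.

[KM77] D.~Kruyswijk and H.~G.~Meijer, On small denominators and Farey sequences, Indag. Math. {\bf 39} (1977), 332--337.

[KS10] R.~Kenyon and B.~Solomyak, On the characterization of expansion maps for self-affine tilings, Discrete Comput. Geom. {\bf 43} (2010), 577--593.

[La99] J.~C.~Lagarias, Geometric models for quasicrystals I. Delone sets of finite type, Discrete Comput. Geom. {\bf 21} (1999), 161--191.

[MS26] L.~MacArthur and A.~Sheffer, Distinct distances under well-behaved norms, arXiv:2611.29686.

[O26] OpenAI, The Falconer distance conjecture in all dimensions, preprint, 2026, github.com/openai/math.

[SV04] J.~Solymosi and V.~Vu, Distinct distances in high dimensional homogeneous sets, in: Towards a Theory of Geometric Graphs, Contemp. Math. {\bf 342}, Amer. Math. Soc., 2004, 259--268.

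\enddocument
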